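# One model with long EF-equivalent non-isomorphic partners

Claude

*Autonomous unpublished manuscript*

**Abstract.** For regular $\lambda=\lambda^{\aleph_0}$, Shelah constructed two non-isomorphic models of cardinality $\lambda$ which no Ehrenfeucht–Fraïssé game of length $<\lambda$ distinguishes. We show that one of the models can be fixed in advance, for all games along trees at once. Under a weakening of $\lambda=\lambda^{\aleph_0}$ there is a model $M^*$ of cardinality $\lambda$ such that, if the game along a tree fails to distinguish some non-isomorphic pair of cardinality $\lambda$, then it fails to distinguish $M^*$ from $2^\lambda$ pairwise non-isomorphic rigid models. A fixed model was known for $\lambda=\lambda^{<\lambda}$. We also prove a converse by forcing: in contrast with the case of pairs, the hypothesis cannot be omitted.

## §0 Introduction

Shelah [Sh:836] proved that if $\lambda=\mathrm{cf}(\lambda)=\lambda^{\aleph_0}$, then some rigid model $M$ of cardinality $\lambda$ has elements $c_1\ne c_2$ such that $(M,c_1),(M,c_2)$ are $\mathrm{EF}_{\alpha,\lambda}$-equivalent for all $\alpha<\lambda$. Havlin and Shelah [HvSh:866] passed from ordinals to trees with no $\lambda$-branch, assuming $\lambda=\lambda^{\aleph_0}$ or $\mathrm{cf}(\lambda)>\beth_\omega$. Later Shelah [Sh:907] obtained non-isomorphic equivalent pairs in every regular uncountable cardinal, in ZFC.

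In these results the games are given first and both models are built to fit them. Scott's theorem [Sc65] has the other order of quantifiers: each countable model is characterized by the game along some countable well-founded tree, although no such tree works for all models. To refute its parallel in $\lambda$ one needs a single model with no *Scott tree* (Definition 0.1). Hyttinen and Tuuri [HyTu91] constructed such models for $\lambda=\lambda^{<\lambda}>\aleph_0$, even within a given countable unstable theory. We do not prescribe the theory, and we prove the following.

**(A)** If $\lambda=\lambda^{\aleph_0}$, regular or singular, then some model $M^*$ of cardinality $\lambda$ has no Scott tree. Moreover, $M^*$ has $2^\lambda$ rigid $\mathrm{EF}_T$-equivalent partners for every tree $T$, of any size, which admits a non-isomorphic equivalent pair of cardinality $\lambda$ at all. The same holds if $\mathfrak b\le\lambda=\mathrm{cf}([\lambda]^{\aleph_0},\subseteq)$, where $\mathfrak b$ is the unbounding number, or if $\lambda$ is the successor of an uncountable strong limit cardinal. See Conclusion 1.9.

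**(B)** There is no parallel of [Sh:907] for a single model. For any uncountable $\lambda=\lambda^{<\lambda}$, in some cofinality-preserving extension every model of cardinality $\lambda$ has a Scott tree. Relative to a supercompact cardinal, this can also happen at a regular $\lambda>\beth_\omega$. In fact, the principle used in (A) is exactly what makes the conclusion indestructible by suitable forcing. See Conclusions 2.7 and 2.8.

Models made of groups, on which isomorphisms act by translations, come from [Sh:836], as do the functions $g,h$ in Claim 1.7. Trees of partial functions obeying a local condition, and the recording of their nodes in ISO's moves, come from [HvSh:866]. In §2 we use a variant of Stewart's forcing for a Kurepa tree (see [Je03]) and an inner model of a product extension, in the spirit of Mitchell [Mi72]. The infinite composition in Claim 2.6 is the familiar device from proofs of open mapping theorems.

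Throughout, $\lambda$ is uncountable. Vocabularies are relational and of cardinality $\le\lambda$, with constants treated as unary predicates. A $\lambda$-branch of a tree is a chain of order type $\lambda$. "Almost all $n$" means all but finitely many.

**0.1 Definition.** 1) For a tree $T$, a cardinal $\mu$ and models $M_1,M_2$, the game $\Game_{T,\mu}(M_1,M_2)$ is played as follows.

- (a) In round $i$ the player AIS picks a node $t_i\in T$ above all his earlier nodes, and fewer than $1+\mu$ elements of the two models.
- (b) The player ISO answers with a partial isomorphism from $M_1$ to $M_2$ extending her earlier answers. The elements picked from $M_1$ must be in its domain, and those picked from $M_2$ in its range.
- (c) The first player who cannot move loses.

The models are $\mathrm{EF}_{T,\mu}$-*equivalent* when ISO has a winning strategy. We omit $\mu$ when it is $1$.

2) For models of cardinality $\lambda$, we write $M_1\equiv_TM_2$ when they are $\mathrm{EF}_{T,\mu}$-equivalent for every regular $\mu\le\lambda$. For regular $\lambda$ this is $\mathrm{EF}_{T,\lambda}$-equivalence.

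3) Let $M$ have cardinality $\lambda$. A *Scott tree* (or universal equivalence tree) of $M$ is a tree $T$ with at most $\lambda$ nodes and no $\lambda$-branch, such that every model of cardinality $\lambda$ which is $\mathrm{EF}_T$-equivalent to $M$ is isomorphic to $M$.

**0.2 Definition.** 1) A sequence $\bar a=\langle a_n:n<\omega\rangle$ *catches* $g\in{}^\omega\lambda$ when $g(n)\in a_n$ for infinitely many $n$.

2) For a cardinal $\nu$ with $\aleph_0\le\nu<\lambda$, the principle $\otimes_{\lambda,\nu}$ says that there is a family of at most $\lambda$ members of ${}^\omega([\lambda]^{<\nu})$ such that every $g\in{}^\omega\lambda$ is caught by one of them.

## §1 The case of $\lambda=\lambda^{\aleph_0}$ and its relatives

**1.1 Definition.** 1) A *problem* is a set $Z$ of finite partial functions from $\lambda$ to $\lambda$. We call the arguments of these functions *unknowns*. Other sets of cardinality $\lambda$ may serve as the set of unknowns or the set of values.

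2) A *partial solution* of $Z$ is a partial function from $\lambda$ to $\lambda$ which includes no member of $Z$. It is a *solution* if it is total.

3) $Z$ *bounds* the tree $T$ when $Z$ has no solution, but has partial solutions $y_t$ for $t\in T$ such that $\mathrm{ht}(t)\subseteq\mathrm{Dom}(y_t)$ and $t<t'\Rightarrow y_t\subseteq y_{t'}$. Clearly $T$ then has no $\lambda$-branch.

**1.2 Observation.** Some problem bounds $T$ in each of the following cases:

- (a) $|T|\le\lambda$ and $T$ has no $\lambda$-branch;
- (b) some non-isomorphic $M_1,M_2$ of cardinality $\lambda$ are $\mathrm{EF}_T$-equivalent.

*Proof.* For (a), let the partial solutions be the strictly increasing partial maps from $\lambda$ to $T$, and let $y_t$ enumerate the predecessors of $t$.

For (b), list the disjoint union of the two universes as $\langle e_\xi:\xi<\lambda\rangle$. Let $Z$ consist of the finite $p$ such that matching each $e_\xi$, for $\xi\in\mathrm{Dom}(p)$, with $p(\xi)$ does not give a partial isomorphism between the two models. A solution would give an isomorphism. For $t\in T$, let ISO follow her winning strategy while AIS, in each round $\xi<\mathrm{ht}(t)$, picks $e_\xi$ and the predecessor of $t$ of height $\xi$. Let $y_t(\xi)$ be the element she matches with $e_\xi$. $\square_{1.2}$

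**1.3 Observation.** 1) $\otimes_{\lambda,\aleph_0}$ holds if $\lambda=\lambda^{\aleph_0}$, and more generally if $\mathfrak b\le\lambda=\mathrm{cf}([\lambda]^{\aleph_0},\subseteq)$.

2) $\otimes_{\lambda,\nu}$ holds if $\nu$ is an uncountable strong limit cardinal and $\lambda=\nu^+$.

3) If $\nu^{\aleph_0}\le\lambda$, then $\otimes_{\lambda,\nu}$ is equivalent to $\lambda=\lambda^{\aleph_0}$.

*Proof.* 1) For each set $\{\alpha_k:k<\omega\}$ in a cofinal family and each $f$ in an unbounded family, take $a_n=\{\alpha_k:k\le f(n)\}$.

2) Write each $\alpha<\lambda$ as a union of $\mathrm{cf}(\nu)$ sets of cardinality $<\nu$. For each $\alpha$ take all $\omega$-sequences of its pieces; there are at most $\mathrm{cf}(\nu)^{\aleph_0}\le\nu$ of them. Every $g\in{}^\omega\lambda$ has its range inside some $\alpha$.

3) Coding initial segments by ordinals gives $\lambda^{\aleph_0}$ pairwise eventually different members of ${}^\omega\lambda$. Those caught by $\bar a$ have distinct intersections with $\omega\times\bigcup_na_n$, so there are at most $\nu^{\aleph_0}$ of them. Hence $\otimes_{\lambda,\nu}$ implies $\lambda^{\aleph_0}=\lambda$. The converse follows from part (1). $\square_{1.3}$

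*For the rest of this section we assume $\otimes_{\lambda,\nu}$ and $2^{<\nu}\le\lambda$.*

**1.4 Claim.** Let $|J|=\lambda$. There is a family $\mathcal F$ of at most $\lambda$ functions from $\lambda$ to $[J]^{<\nu}$ with the following property. If $g$ is a function from an infinite subset of $\lambda$ to $J$, then for some $F\in\mathcal F$ we have $g(v)\in F(v)$ for infinitely many $v$.

*Proof.* Identify $J$ with $\lambda$. For each $\delta\le\lambda$ of cofinality $\omega$, fix an increasing cofinal sequence $\langle\delta_n:n<\omega\rangle$, and for $v<\delta$ let $n_\delta(v)=\min\{n:v<\delta_n\}$. For each $\bar a$ in a witness to $\otimes_{\lambda,\nu}$ let
$$F_{\delta,\bar a}(v)=\bigcup\{a_m:m\le n_\delta(v)\}\quad\text{for }v<\delta,$$
and let $F_{\delta,\bar a}(v)=\emptyset$ for $v\ge\delta$. These functions form $\mathcal F$.

Given $g$, choose $v_0<v_1<\dots$ in its domain and let $\delta=\sup_kv_k$. Passing to a subsequence, we may assume $n_\delta(v_k)\ge k$. If $\bar a$ catches $\langle g(v_k):k<\omega\rangle$, then $F_{\delta,\bar a}$ is as required. $\square_{1.4}$

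**1.5 Definition.** 1) We fix the following objects, none of which depends on a problem.

- (a) $I$ is the set of pairs $(u,d)$, where $u$ is a finite set of unknowns and $d$ is a finite set of finite partial functions from $\lambda$ to $\lambda$.
- (b) For $s=(u,d)\in I$ let
$$A_s=\{(s,p):p\in{}^u\lambda\text{ and }p\text{ includes no member of }d\}.$$
Let $J=\bigcup_{s\in I}A_s$, and let $\mathcal F$ be as in 1.4 for this $J$.
- (c) For an unknown $\varepsilon$ and $v<\lambda$ let $J_{\varepsilon,v}=\{(s,p)\in J:\varepsilon\in\mathrm{Dom}(p),\ p(\varepsilon)=v\}$.
- (d) $S$ is the disjoint union of $I$ and $\lambda\times\mathcal F$. For $s=(\varepsilon,F)\in\lambda\times\mathcal F$ let
$$A_s=\bigcup_{v<\lambda}\big(F(v)\cap J_{\varepsilon,v}\big).$$
- (e) $L$ is the disjoint union of $S$ and $J$, with a fixed well-ordering.

2) For $O\subseteq I$ we define a model $M_O$. Its universe is the disjoint union of $L$ and of sorts $P_s$ for $s\in S$. The sort $P_s$ consists of the pairs $(s,c)$ with $c\subseteq A_s$ such that:

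- ($\alpha$) if $s\in I$, then $c$ is finite, and $|c|$ is odd if and only if $s\in O$;
- ($\beta$) if $s=(\varepsilon,F)$, then $c$ meets $J_{\varepsilon,v}$ for only finitely many $v$.

The model has three relations: the well-ordering of $L$, the relation $\{(s,a):s\in S,\ a\in P_s\}$, and
$$E=\{(j,(s,c),(s',c')):j\in A_s\cap A_{s'}\text{ and }(j\in c\Leftrightarrow j\in c')\}.$$

3) Let $M=M_\emptyset$. For a problem $Z$ let $N_Z=M_O$, where $O=\{(u,d)\in I:d\subseteq Z\}$.

4) A partial solution $y$ *decides* $(u,d)\in I$ when $u\subseteq\mathrm{Dom}(y)$. It *decides* $(\varepsilon,F)$ when $\varepsilon\in\mathrm{Dom}(y)$ and $\mathrm{Dom}(p)\subseteq\mathrm{Dom}(y)$ for all $(s,p)\in F(y(\varepsilon))$.

Since $2^{<\nu}\le\lambda$, all these models have cardinality $\lambda$.

**1.6 Claim.** Let $Z$ be a problem.

1) To each partial solution $y$ we can assign a partial isomorphism $\pi_y$ from $M$ to $N_Z$, increasing with $y$. It is the identity on $L$, and it maps $P_s^M$ onto $P_s^{N_Z}$ whenever $y$ decides $s$.

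2) $M\cong N_Z$ if and only if $Z$ has a solution.

*Proof.* 1) Let
$$z_y=\{((u,d),p)\in J:d\subseteq Z\text{ and }p\subseteq y\},$$
and suppose $y$ decides $s$. If $s=(u,d)$, then $z_y\cap A_s$ is $\{(s,y\restriction u)\}$ when $d\subseteq Z$, and is empty otherwise. If $s=(\varepsilon,F)$, then $z_y\cap A_s\subseteq F(y(\varepsilon))\cap J_{\varepsilon,y(\varepsilon)}$. In both cases $z_y\cap A_s$ does not change when $y$ is extended, and
$$\pi_y(s,c)=(s,\ c\mathbin\triangle(z_y\cap A_s))$$
defines a bijection from $P_s^M$ onto $P_s^{N_Z}$. The relation $E$ and its negation are preserved, because the same set $z_y$ is used in all sorts.

2) A solution decides every $s$, so by part (1) it gives an isomorphism.

Conversely, let $\pi:M\to N_Z$ be an isomorphism. It fixes the well-ordered set $L$ pointwise, so it respects the sorts. Write $\pi(s,\emptyset)=(s,c_s)$. As $\pi$ preserves $E$, the sets $c_s,c_{s'}$ agree on $A_s\cap A_{s'}$. So $z=\bigcup_sc_s$ satisfies $z\cap A_s=c_s$ for all $s$.

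$(*)$ For each unknown $\varepsilon$, the set $K_\varepsilon=\{v:z\cap J_{\varepsilon,v}\ne\emptyset\}$ is finite.

[Why? Otherwise choose $g(v)\in z\cap J_{\varepsilon,v}$ for $v\in K_\varepsilon$, and take $F$ as in 1.4. Then $c_{(\varepsilon,F)}$ meets infinitely many of the sets $J_{\varepsilon,v}$, contrary to clause ($\beta$) of 1.5(2).]

Let $d\subseteq Z$ be finite, and let $u$ be any finite set including the domains of the members of $d$. The set $c_{(u,d)}$ has odd size, so it has a member $((u,d),p)$. Then $p\in\prod_{\varepsilon\in u}K_\varepsilon$, and $p$ includes no member of $d$. Thus each $K_\varepsilon$ is non-empty, and by compactness $\prod_{\varepsilon<\lambda}K_\varepsilon$ contains a solution. $\square_{1.6}$

**1.7 Claim.** If some problem bounds $T$, then there is a problem $Z'$ with no solution such that $M\equiv_TN_{Z'}$.

*Proof.* Let $Z$ and $\langle y_t:t\in T\rangle$ be as in 1.1(3). The unknowns of $Z'$ are named $\chi$, $g(\alpha)$, $h(\alpha)$ and $w(\alpha,\xi)$, for $\alpha,\xi<\lambda$, and they take values in $\lambda$. *Row* $\alpha$ consists of $g(\alpha)$, $h(\alpha)$ and all the $w(\alpha,\xi)$. A partial solution must obey the following demands, as far as the unknowns mentioned have values:

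- (a) $\{(\xi,w(\alpha,\xi)):2\xi+1<g(\alpha)\}$ is a function and is a partial solution of $Z$;
- (b) if $\lambda$ is regular, then $\alpha<\beta$ and $h(\alpha)\le\beta$ imply $g(\alpha)<g(\beta)$;
- (c) if $\lambda$ is singular, then $h(\alpha)<\chi$ and the map $\alpha\mapsto(g(\alpha),h(\alpha))$ is one-to-one.

Any violation is witnessed by finitely many unknowns, so this defines a problem.

$(*)_1$ $Z'$ has no solution.

[Why? In a solution, $g$ is unbounded in $\lambda$. For regular $\lambda$, this is because (b) makes $g$ strictly increasing on the closure points of $h$. For singular $\lambda$, a bound $\gamma<\lambda$ would give an injection of $\lambda$ into $\gamma\times\chi$. Hence the function in (a) is total and solves $Z$, a contradiction.]

$(*)_2$ ISO wins $\Game_{T,\mu}(M,N_{Z'})$ for every regular $\mu\le\lambda$.

We may assume that $\mu=\lambda$ if $\lambda$ is regular, and that $\nu<\mu<\lambda$ otherwise. ISO builds an increasing partial solution $y$ of $Z'$ and answers with $\pi_y$. She starts by setting $\chi=\mu$ in the singular case and $\chi=0$ in the regular case.

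Consider round $i$. We have $i<\lambda$, as $T$ has no $\lambda$-branch, and $\mathrm{ht}(t_i)\ge i$. The elements picked by AIS meet fewer than $\mu$ sorts. To decide these sorts, ISO fills two batches of new rows.

- Batch $0$ gives values to the unknowns in $u$ for each such sort $(u,d)$, and to $\varepsilon$ for each such sort $(\varepsilon,F)$.
- The sets $F(y(\varepsilon))$ are now known. Batch $1$ gives values to all the unknowns occurring in them.

Each batch needs fewer than $\mu$ rows. For a row $\alpha$ in batch $\ell$ she sets
$$g(\alpha)=2i+\ell,\qquad w(\alpha,\xi)=y_{t_i}(\xi)\ \text{ for }\xi<i,\qquad w(\alpha,\xi)=0\ \text{ for }\xi\ge i.$$
Since $2\xi+1<2i+\ell$ is equivalent to $\xi<i$, the set in (a) is included in $y_{t_i}$. So (a) holds.

If $\lambda$ is regular, she keeps the set of filled rows equal to an ordinal $\gamma<\lambda$. She enlarges each batch to an interval $[\gamma,\gamma')$ with $\gamma'<\lambda$, and sets $h(\alpha)=\gamma'$ on it. Then (b) holds, and regularity keeps $\gamma<\lambda$ at limit rounds. If $\lambda$ is singular, she lets $h$ map each batch one-to-one into $\mu$, and (c) holds. By 1.6(1) all her answers are legal. $\square_{1.7}$

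**1.8 Claim.** There is a model $M^*$ of cardinality $\lambda$, in a finite vocabulary, with the following property. Suppose $N$ has cardinality $\lambda$, $N\not\cong M$ and $N\equiv_TM$. Then there are $2^\lambda$ pairwise non-isomorphic rigid models $K\equiv_TM^*$ of cardinality $\lambda$, each having elements $c_1\ne c_2$ with $(K,c_1)\equiv_T(K,c_2)$.

*Proof.* Take $M$ and $N$ with universe $\lambda$. Let $\Lambda$ be the set of finite sequences from $\lambda\times\lambda$, and let $D_{\eta,\gamma}=\{\eta^\frown\langle(\gamma,a)\rangle:a<\lambda\}$.

Given a sequence $\bar X=\langle X_\eta:\eta\in\Lambda\rangle$ of subsets of $\lambda\setminus\{0\}$, define a model $K_{\bar X}$ on the disjoint union of $\lambda$ and $\Lambda$. It has the order of $\lambda$ and the relation $\{(\eta,\gamma,\eta'):\eta'\in D_{\eta,\gamma}\}$. For $\gamma>0$, the set $D_{\eta,\gamma}$ carries, using further symbols, a copy of $N$ if $\gamma\in X_\eta$ and a copy of $M$ otherwise. The sets $D_{\eta,0}$ carry no further structure. Let $M^*$ be the model in which every $X_\eta$ is empty. It does not depend on $N$ or $T$.

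An isomorphism from $K_{\bar X}$ onto $K_{\bar X'}$ fixes $\lambda$ pointwise. If it maps $\eta$ to $\eta'$, then it maps each $D_{\eta,\gamma}$ onto $D_{\eta',\gamma}$, so $X_\eta=X'_{\eta'}$. Hence $2^\lambda$ one-to-one sequences with distinct ranges give pairwise non-isomorphic rigid models.

Next, $K_{\bar X}\equiv_TK_{\bar X'}$ for all $\bar X,\bar X'$. ISO plays the identity on $\lambda$ and matches the empty sequences. Whenever $\eta$ becomes matched with $\eta'$, she matches $D_{\eta,0}$ with $D_{\eta',0}$ by a bijection. For each $\gamma>0$ she also opens an auxiliary play between $D_{\eta,\gamma}$ and $D_{\eta',\gamma}$, in which she follows a winning strategy. That play uses the same nodes of $T$ as the main play, and AIS is deemed to have picked no elements in its earlier rounds.

In each round she submits the initial segments of AIS's elements to the appropriate auxiliary plays, by induction on their length. Each auxiliary play receives fewer than $\mu$ elements, and the answers together form a partial isomorphism.

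The bijection of $D_{\langle\rangle,0}$ was arbitrary. So any two distinct elements of this set can serve as $c_1,c_2$. $\square_{1.8}$

Combining 1.2, 1.3, 1.6(2), 1.7 and 1.8, we obtain the main result.

**1.9 Conclusion.** *Assume $\otimes_{\lambda,\nu}$ and $2^{<\nu}\le\lambda$ for some $\nu$. Each of the following suffices:*

- *(i) $\lambda=\lambda^{\aleph_0}$;*
- *(ii) $\mathfrak b\le\lambda=\mathrm{cf}([\lambda]^{\aleph_0},\subseteq)$, for example $\mathfrak b\le\lambda<\aleph_\omega$;*
- *(iii) $\lambda$ is the successor of an uncountable strong limit cardinal.*

*Then there is a model $M^*$ of cardinality $\lambda$, in a finite vocabulary, with the following properties.*

*1) For every tree $T$, of any cardinality, the following are equivalent:*

- *(a) some two non-isomorphic models of cardinality $\lambda$ are $\mathrm{EF}_T$-equivalent;*
- *(b) some problem bounds $T$;*
- *(c) there are $2^\lambda$ pairwise non-isomorphic rigid models $K\equiv_TM^*$ of cardinality $\lambda$, each having elements $c_1\ne c_2$ with $(K,c_1)\equiv_T(K,c_2)$.*

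*2) These conditions hold for every tree with at most $\lambda$ nodes and no $\lambda$-branch. In particular, $M^*$ has no Scott tree.*

The theorem of [Sh:836] quoted in §0 follows by taking $\lambda$ regular in case (i), and $T$ the disjoint union of the ordinals below $\lambda$.

## §2 The case where $\otimes_{\lambda,\nu}$ fails

We build trees $T(y)$ depending on a generic point $y$. Given a model $M$, we use $T(x)$ with $x$ generic over $M$. An equivalent model then has the form $N(x)$. Although $T(x)$ has no $\lambda$-branch, there will be points $y_n$ converging to $x$ such that $T(y_n)$ and $T(y_{n+1})$ have branches with a common description. These branches give isomorphisms $N(y_n)\to N(y_{n+1})$, and we arrange that their composition converges.

**2.1 Hypothesis** (through Claim 2.6).

- (a) $V\models\lambda=\lambda^{<\lambda}$, and $V'$ is an extension of $V$ by a $\lambda$-c.c. forcing.
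- (b) In $V'$ we have $\aleph_0\le\nu=\nu^{<\nu}<\lambda$.
- (c) $\otimes_{\lambda,\nu}$ fails in $V'$.

In $V'$ fix a list $\langle g_\eta:\eta<\theta\rangle$ of ${}^\omega\lambda$ in which each function appears at least $\lambda^+$ times.

**2.2 Definition.** 1) A set is *small* if it is finite (when $\nu=\aleph_0$), or of cardinality $\le\nu$ (when $\nu>\aleph_0$).

2) A point of a product ${}^D2$ is *generic* if it is generic for the measure algebra of the product measure (when $\nu=\aleph_0$), or for the forcing by partial functions of cardinality $<\nu$ (when $\nu>\aleph_0$).

3) Let $X={}^{\lambda\times\nu}2$. Row $\gamma$ of a point of $X$ is its restriction to $\{\gamma\}\times\nu$. A *coded set* is a Baire subset of $X$ (when $\nu=\aleph_0$), or a union of at most $\nu$ sets $\{y:p\subseteq y\}$ with $|p|<\nu$ (when $\nu>\aleph_0$). Such a set is coded by a $\nu$-sequence of ordinals, and we interpret the code in larger universes as usual.

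4) For $\beta<\lambda$, let $\mathcal C_\beta$ be the free Boolean algebra on the generators $\beta\times\nu$. Each $c\in\mathcal C_\beta$ has a value $c(y)\in\{0,1\}$ at each $y\in X$. For $t\in\prod_{\beta<\alpha}\mathcal C_\beta$ let $t[y]=\langle t(\beta)(y):\beta<\alpha\rangle$.

We use the following standard facts on the forcings in part (2); see [Je03] and [Ku84].

- They are $\nu^+$-c.c., preserve cofinalities, and add no sequences of ordinals of length $<\nu$.
- The restriction of a generic point to a ground-model set of coordinates is generic, and the remaining part is generic over the resulting extension.
- Every $\omega$-sequence of small sets of ordinals in the extension is included, term by term, in such a sequence from the ground model.

We also use Easton's lemma. If $\mathbb P$ is $\lambda$-c.c. and $\mathbb Q$ is $(<\lambda)$-closed, then $\mathbb P$ is $\lambda$-c.c. in $V^{\mathbb Q}$, and $\mathbb Q$ adds to $V^{\mathbb P}$ no sequences of ordinals of length $<\lambda$.

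**2.3 Definition.** 1) In $V$, let $\mathbb Q$ consist of the triples
$$q=(\alpha^q,\ \langle U^q_\beta:\beta\le\alpha^q\rangle,\ \langle u^q_\zeta:\zeta\in D^q\rangle)$$
such that:

- (a) $\alpha^q<\lambda$, and each $U^q_\beta$ is a subset of $\prod_{\gamma<\beta}\mathcal C_\gamma$ of cardinality $<\lambda$, closed under changing finitely many terms;
- (b) $\bigcup_\beta U^q_\beta$ is closed under initial segments;
- (c) $D^q$ is a non-empty subset of $\theta\times\omega$ of cardinality $<\lambda$, and $u^q_\zeta\in U^q_{\alpha^q}$ for $\zeta\in D^q$.

A stronger condition end-extends the sequence of levels, enlarges $D^q$, and extends each $u_\zeta^q$.

2) Let $R=\langle x_\eta,\rho_\eta:\eta<\theta\rangle$ be a sequence of points of $X$, jointly generic over $V'$. Let $H\subseteq\mathbb Q$ be generic over $V'[R]$, and let $V^*=V'[R][H]$. The filter $H$ gives a tree $U=\bigcup_{\beta<\lambda}U_\beta$ and sequences $u_\zeta$ of length $\lambda$, for $\zeta\in\theta\times\omega$, whose proper initial segments lie in $U$. For $y\in X$ let
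$$T(y)=\{t[y]:t\in U\},$$
ordered by inclusion. This tree has height $\lambda$ and levels of cardinality $<\lambda$.

3) For $\zeta=(\eta,n)$ let $\sigma_\zeta$ be row $g_\eta(n+1)$ of $\rho_\eta$. Obtain $b_\zeta$ from $u_\zeta$ by substituting, in every term, the values of $\sigma_\zeta$ for the generators in $\mathrm{Dom}(\sigma_\zeta)$. Thus
$$b_\zeta[y]=u_\zeta[y]\quad\text{whenever }\sigma_\zeta\subseteq y.$$

4) Let $W=V'[R][U,\bar b]$, where $\bar b=\langle b_\zeta:\zeta\in\theta\times\omega\rangle$.

The forcing $\mathbb Q$ is $(<\lambda)$-closed. If the heights of a decreasing sequence are eventually constant, take the union. Otherwise also add a top level, consisting exactly of the finite modifications of the unions $\bigcup_q u^q_\zeta$; we call this the *canonical* bound. Two conditions with the same levels, which agree on their common indices, are compatible. So $\mathbb Q$ is $\lambda^+$-c.c., by $\lambda^{<\lambda}=\lambda$ and the $\Delta$-system lemma.

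The model $V'[R]$ is a $\lambda$-c.c. extension of $V$. By Easton's lemma, $H$ adds to it no sequences of ordinals of length $<\lambda$, and $V^*$ is a $\lambda^+$-c.c. extension of $V$, hence of $V'$. So $V'$, $W$ and $V^*$ have the same cofinalities. The forcing which adds $R$ is the same in $V'$ and $V'[H]$, so $R$ is also generic over $V'[H]$. Finally, $W$ is a generic extension of $V'$, being an intermediate model of ZFC.

**2.4 Claim.** Let $\mathcal A\in V^*$ be a family of at most $\lambda$ many $\omega$-sequences of small subsets of $\lambda$. Then some $g\in{}^\omega\lambda\cap V'$ is caught by no member of $\mathcal A$.

*Proof.* Each member of $\mathcal A$ lies in $V'[R]$, so it is included term by term in a sequence of small sets from $V'$. By the $\lambda^+$-c.c. we may therefore assume $\mathcal A\in V'$. If $\nu=\aleph_0$, apply 2.1(c).

If $\nu>\aleph_0$, then for $\bar a\in\mathcal A$ write each $a_n$ as an increasing union $\bigcup_{i<\nu}a^i_n$ with $|a^i_n|<\nu$. As $\nu$ is regular, a function caught by $\bar a$ is caught by $\langle a^i_n:n<\omega\rangle$ for some $i$. Apply 2.1(c) to these sequences. $\square_{2.4}$

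**2.5 Claim.** For each $\xi<\theta$, the tree $T(x_\xi)$ has no $\lambda$-branch in $W$.

*Proof.* Write $x=x_\xi$, and identify a $\lambda$-branch with its union.

$(*)$ In $V^*$, every $\lambda$-branch $b$ of $T(x)$ agrees with some $u_\zeta[x]$ from some point on.

[Why? Let $\mathbb P\in V$ be the $\lambda$-c.c. forcing giving $V'[R]$, and suppose that $(p,q_0)\in\mathbb P\times\mathbb Q$ forces $\dot b$ to be a counterexample. Recall that $\mathbb P$ remains $\lambda$-c.c. in $V^{\mathbb Q}$. So, given $q_n$, we can find a stronger $q_{n+1}$ such that $(p,q_{n+1})$ forces the following: for every $\zeta\in D^{q_n}$, the sequences $\dot b$ and $\dot u_\zeta[\dot x]$ differ somewhere in $[\alpha^{q_n},\alpha^{q_{n+1}})$.

Let $q$ be the canonical bound of the $q_n$, and let $\delta=\alpha^q$. Then $(p,q)$ forces that $\dot b\restriction\delta$ differs in infinitely many places from $t[\dot x]$ for every $t\in U^q_\delta$. So it forces $\dot b\restriction\delta\notin T(\dot x)$, a contradiction.]

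Now suppose that $b\in W$ agrees with $u_\zeta[x]$ from $\beta_0$ on. Every member of $W$ is constructible from $(U,\bar b)$ and a set in $V'[R]$. So $b$ is definable in $V^*$ from $(U,\bar b)$ and parameters in $V'[R]$. Let $q\in H$ force, over $V'[R]$, that the object so defined agrees with $\dot u_\zeta[x]$ from $\beta_0$ on.

By genericity there is $e\in\mathrm{Dom}(\sigma_\zeta)$ with $x(e)\ne\sigma_\zeta(e)$. Let $c$ be the generator $e$ or its complement, chosen so that $c(x)=1$. Substituting $\sigma_\zeta$ turns $c$ into $0$. Choose $\beta\ge\beta_0,\alpha^q$ with $c\in\mathcal C_\beta$.

In each condition $q'$ in which $u^{q'}_\zeta(\beta)$ is defined, replace that term by its symmetric difference with $c$. By 2.3(1)(a) this is an automorphism of $\mathbb Q$, and it fixes $q$. The image of $H$ gives the same $V^*$, $U$ and $\bar b$, hence the same $b$. But it gives the opposite value of $u_\zeta[x](\beta)$. This contradicts the choice of $q$. $\square_{2.5}$

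**2.6 Claim.** In $W$, every model $M$ of cardinality $\lambda$ has a Scott tree of the form $T(x_\xi)$.

*Proof.* Adding empty relations if necessary, we may assume that the vocabulary lies in $V$. All models below have universe $\lambda$.

*Step 1: the tree.* Let $W^-=V'[\bar\rho][U,\bar b]$. It lies between $V'[\bar\rho]$ and $V'[\bar\rho][H]$, which have the same $\nu$-sequences of ordinals. So $\bar x$ is generic over $W^-$, and $W=W^-[\bar x]$. By the chain condition, $M$ depends on at most $\lambda$ of the $x_\eta$. Choose $\xi$ such that
$$M\in W_0:=W^-[\langle x_\eta:\eta\ne\xi\rangle].$$
Then $x=x_\xi$ is generic over $W_0$, and $W=W_0[x]$.

Suppose that in $W$ the model $N$ is $\mathrm{EF}_{T(x)}$-equivalent to $M$. By 2.5 it suffices to find an isomorphism from $M$ onto $N$ in $W$.

*Step 2: tables.* A *table at* $y\in X$ is a pair $(N',\langle f_t:t\in U\rangle)$ such that:

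- (a) each $f_t$ is a partial isomorphism from $M$ to $N'$;
- (b) if the length of $t$ is a limit ordinal $\delta$, then $\delta\subseteq\mathrm{Dom}(f_t)\cap\mathrm{Rang}(f_t)$;
- (c) if $t[y]\subseteq t'[y]$, then $f_t\subseteq f_{t'}$.

In $W$ there is a table at $x$ with $N'=N$. Indeed, let AIS pick the proper initial segments of $t[x]$ in order, together with $\gamma\in M$ in round $2\gamma$ and $\gamma\in N$ in round $2\gamma+1$. Let $f_t$ be the union of the answers given by ISO's winning strategy.

We regard a table as a subset of the set $Y$ consisting of the atomic formulas with parameters in $\lambda$ and of the members of $U\times\lambda\times\lambda$. From a name for our table we get a sequence $\langle B_e:e\in Y\rangle\in W_0$ of coded sets such that the table is $\{e:x\in B_e\}$.

By the chain condition, $M$ and this sequence lie in a model $V_1=V'[H][R_1]$, where $R_1$ is a restriction of $R$ to $\lambda$ entries, not including $x$. So $x$ is generic over $V_1$. Some condition, viewed as a coded set containing $x$, forces over $V_1$ that $\{e:y\in B_e\}$ is a table at the generic point $y$. Redefine the $B_e$ outside this condition so that they give there the trivial table, with $N'=M$ and every $f_t$ the identity.

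The code of the condition belongs to $V'[R]\subseteq W$. Hence:

$(*)_1$ $\langle B_e:e\in Y\rangle\in V_1\cap W$. For every $y$ generic over $V_1$, the set $\{e:y\in B_e\}$ is a table $(N(y),\langle f_t^y:t\in U\rangle)$ at $y$. Also $N(x)=N$.

*Step 3: bounds fixed in advance.*

$(*)_2$ Let $\bar t=\langle t_n:n<\omega\rangle\in V$ be a sequence of members of $U$, and let $\alpha<\lambda$, $e\in Y$ and $j<\omega$. Then in $V_1$ there are $\subseteq$-increasing sequences $\langle A_n:n<\omega\rangle$ and $\langle a_n:n<\omega\rangle$ of small subsets of $\lambda$, with $\alpha\in A_0$, and coded sets $E_n$, such that:

- ($\alpha$) $E_n$ has measure $\le2^{-n-j}$ if $\nu=\aleph_0$, and is empty otherwise;
- ($\beta$) if $y\notin E_n$ is generic over $V_1$, then
$$(f_{t_n}^y)^{-1}[A_{2n}]\subseteq A_{2n+1}\quad\text{and}\quad f^y_{t_n}[A_{2n+1}]\subseteq A_{2n+2};$$
- ($\gamma$) if $y,y'\notin E_n$ are generic over $V_1$ and agree on the rows in $a_n$, then $f^y_{t_n}$ and $f^{y'}_{t_n}$ have the same intersection with $A_{2n+1}\times A_{2n}$, and $y\in B_e\Leftrightarrow y'\in B_e$.

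[Why? Start with $A_0=\{\alpha\}$ and choose $A_{2n+1}$, $A_{2n+2}$, $a_n$ in this order. For each $\beta$, the chain condition leaves at most $\nu$ possible values for $f^y_{t_n}(\beta)$ and for $(f^y_{t_n})^{-1}(\beta)$. Clause ($\gamma$) concerns a small family of the sets $B_{e'}$, and each of these depends on at most $\nu$ rows. This settles the case $\nu>\aleph_0$.

If $\nu=\aleph_0$, then outside a set of arbitrarily small measure only finitely many of the possible values occur. Also, each $B_{e'}$ differs from a clopen set by a set of arbitrarily small measure. Let $E_n$ be the union of the finitely many exceptional sets used at stage $n$.]

Make these choices in $V_1$ for all quadruples $(\bar t,\alpha,e,j)$. There are only $\lambda$ quadruples, because $\bar t\in V$ and $V\models\lambda^{<\lambda}=\lambda$. By 2.4, some $g\in{}^\omega\lambda\cap V'$ is caught by none of the sequences $\langle a_n:n<\omega\rangle$. Choose $\eta$ such that $g_\eta=g$ and $\rho=\rho_\eta$ is not an entry of $R_1$. Then $(x,\rho)$ is generic over $V_1$.

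*Step 4: the approximations.* Let $y_n\in X$ agree with $\rho$ on the rows $g(m)$ for $m\ge n$, and with $x$ on all other rows. Each $y_n$ is generic over $V_1$, since it is a restriction of $(x,\rho)$ up to renaming of coordinates.

Both $y_n$ and $y_{n+1}$ extend $\sigma_{\eta,n}$. For $y\in\{y_n,y_{n+1}\}$ let
$$h_n^y=\bigcup\{f^y_t:t\in U,\ t[y]\subseteq b_{\eta,n}[y]\}.$$
As $b_{\eta,n}[y]=u_{\eta,n}[y]$, every $t=u_{\eta,n}\restriction\delta$ takes part in this union. By clauses (a)–(c), $h_n^y$ is an isomorphism from $M$ onto $N(y)$. Thus
$$k_n=h_n^{y_{n+1}}\circ(h_n^{y_n})^{-1}$$
is an isomorphism from $N(y_n)$ onto $N(y_{n+1})$. The definitions use only objects of $W$, so $h_0^{y_0}$ and $\langle k_n:n<\omega\rangle$ belong to $W$.

$(*)_3$ Let $\alpha<\lambda$ and $e\in Y$. Put $\alpha_0=\alpha$ and $\alpha_{n+1}=k_n(\alpha_n)$. Then for almost all $n$,
$$\alpha_{n+1}=\alpha_n,\qquad k_n(\alpha)=\alpha,\qquad y_n\in B_e\Leftrightarrow x\in B_e.$$

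[Why? We argue in $V^*$. Let $\beta_n$ and $\beta_n'$ be the preimages of $\alpha_n$ and $\alpha$ under $h_n^{y_n}$. Choose a limit $\delta<\lambda$ above all $\alpha_n,\beta_n,\beta'_n$, and let $t_n=u_{\eta,n}\restriction\delta$. The sequence $\bar t$ lies in $V[H]$, hence in $V$, as $\mathbb Q$ is $(<\lambda)$-closed.

For some $j$, the sets chosen for $(\bar t,\alpha,e,j)$ satisfy $x,y_n,y_{n+1}\notin E_n$ for all $n$. This is trivial if $\nu>\aleph_0$. If $\nu=\aleph_0$, each of the three points is a measure-preserving image of $(x,\rho)$, so the set of pairs for which a given $j$ fails has measure at most $6\cdot2^{-j}$. The pairs for which every $j$ fails form a null set coded in $V_1$, and $(x,\rho)$ avoids it. Fix such a $j$.

For $y\in\{y_n,y_{n+1}\}$ we have $f^y_{t_n}\subseteq h^y_n$, and $\delta$ is included in the domain and the range of $f^y_{t_n}$. So induction with ($\beta$) gives $\alpha,\alpha_n\in A_{2n}$ and $\beta_n,\beta_n'\in A_{2n+1}$.

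For all large $n$ and all $m\ge n$ we have $g(m)\notin a_m\supseteq a_n$. For such $n$, the points $x,y_n,y_{n+1}$ agree on the rows in $a_n$. The pairs $(\beta_n,\alpha_n)$ and $(\beta'_n,\alpha)$ belong to $f^{y_n}_{t_n}$, so by ($\gamma$) they belong to $f_{t_n}^{y_{n+1}}$. This gives the first two assertions. The third is ($\gamma$) applied to $x$ and $y_n$.]

*Step 5: the limit.* In $W$, let $k(\alpha)$ be the eventual value of $k_{n-1}\circ\dots\circ k_0(\alpha)$. On each finite set, $k$ agrees with almost all of these compositions, so $k$ is one-to-one.

Given $\beta<\lambda$, choose $m$ such that $k_n(\beta)=\beta$ for all $n\ge m$. Then $k$ maps $(k_{m-1}\circ\dots\circ k_0)^{-1}(\beta)$ to $\beta$. So $k$ is onto.

For an atomic formula $\varphi$, a tuple $\bar\alpha$ and all large $n$,
$$N(y_0)\models\varphi(\bar\alpha)\iff N(y_n)\models\varphi(k\bar\alpha)\iff N(x)\models\varphi(k\bar\alpha).$$
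Hence $k\circ h_0^{y_0}\in W$ is an isomorphism from $M$ onto $N$. $\square_{2.6}$

Call a generic extension of $V'$ *$\nu$-mild* when:

- it preserves cofinalities;
- it adds no sequences of ordinals of length $<\nu$;
- for each $g\in{}^\omega\lambda$ in it, there is $\langle c_n:n<\omega\rangle\in V'$ with $g(n)\in c_n\in[\lambda]^{<\nu}$ for all $n$.

The last demand matters only for $\nu=\aleph_0$.

**2.7 Conclusion.** *Assume clauses (a) and (b) of 2.1. Then the following are equivalent:*

- *(a) $\otimes_{\lambda,\nu}$ holds in $V'$;*
- *(b) in every $\nu$-mild extension of $V'$, some model of cardinality $\lambda$ has no Scott tree.*

*If $\nu>\aleph_0$, they are also equivalent to:*

- *(c) $\lambda=\lambda^{\aleph_0}$ in $V'$.*

*Proof.* If (a) fails, then $W$ is $\nu$-mild, because $V^*$ is. So (b) fails by 2.6.

Assume (a). In a $\nu$-mild extension we still have $2^{<\nu}=\nu$, and $\otimes_{\lambda,\nu}$ still holds. For $\nu>\aleph_0$, this is because there are no new functions to catch. For $\nu=\aleph_0$, code the finite subsets of $\lambda$ by ordinals in $V'$, and replace each $a_n$ in a witness by the union of the finite sets which its members code. For each sequence $\langle c_n:n<\omega\rangle\in V'$ of finite subsets of $\lambda$, one of the new sequences then includes $c_n$ for infinitely many $n$. This suffices by mildness. Now (b) follows from 1.9.

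The equivalence with (c) is 1.3(3). $\square_{2.7}$

**2.8 Conclusion.** *1) If $\lambda=\lambda^{<\lambda}>\aleph_0$, then in some cofinality-preserving extension every model of cardinality $\lambda$ has a Scott tree, which is moreover a $\lambda$-Aronszajn tree. Under GCH this applies to each regular uncountable $\lambda$.*

*2) If a supercompact cardinal is consistent, then it is consistent that the same conclusion holds for some regular $\lambda>\beth_\omega$.*

*Proof.* 1) Obtain $V'$ by a finite-support iteration of Hechler forcing of length $\lambda^+$, so that $\mathfrak b>\lambda$. Given $\lambda$ sequences $\bar a$ of finite sets, a function eventually dominating all the maps $n\mapsto\sup(a_n\cap\omega)+1$ is caught by none of them. So 2.1 holds with $\nu=\aleph_0$, and 2.5 and 2.6 apply.

2) By Laver [La78], we may assume that $\kappa$ is supercompact and remains so after any $(<\kappa)$-directed closed forcing. Adding a Cohen subset of $\kappa^+$, we may also assume that $\lambda=\kappa^+=2^\kappa$.

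Obtain $V'$ by adding $\lambda^+$ Cohen subsets of $\kappa$ and then a Prikry sequence through $\kappa$. This forcing is $\lambda$-c.c. In $V'$ the cardinal $\kappa$ is a strong limit of cofinality $\omega$, so $\lambda^{\aleph_0}\ge\kappa^{\aleph_0}=2^\kappa>\lambda$.

Let $\nu<\kappa$ be inaccessible. By 1.3(3), Hypothesis 2.1 holds, so 2.5 and 2.6 apply. In $W$ the cardinal $\nu$ is still inaccessible, hence $\beth_\omega<\lambda$. $\square_{2.8}$

**2.9 Remark.** 1) Some large cardinal assumption is needed in 2.8(2). Under the singular cardinals hypothesis, every regular $\lambda\ge2^{\aleph_0}$ falls under 1.9(i).

2) The converse proved here concerns regular $\lambda$ and is a statement about forcing extensions. We do not claim that the failure of $\otimes_{\lambda,\nu}$ by itself gives Scott trees.
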